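\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\PRM}{\mathrm{PRM}}

\begin{document}

\title[Stable fields on free groups: a short proof]{A Short Proof of the Point Process Limit Theorem for Stable Random Fields on Free Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sarkar and Roy showed that the extremal point processes of a symmetric $\alpha$-stable mixed moving average on a free group converge to a randomly thinned cluster Poisson process. We give a short, self-contained proof of this theorem in full generality. Its probabilistic part is a second moment estimate at a single site. Its geometric part is one application of monotone convergence, which makes it unnecessary to truncate the kernel or to count the vertices of the thinning sets. The single site estimate also gives a short proof of their phase transition for partial maxima.
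\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix $0<\alpha<2$. A random field $\{X_t\}_{t\in G}$ on a countable group $G$ is \emph{symmetric $\alpha$-stable} (S$\alpha$S) when every finite linear combination of its coordinates has characteristic function $\theta\mapsto e^{-\sigma^\alpha|\theta|^\alpha}$ for some $\sigma\geq0$. It is \emph{stationary} when left translations of the index preserve its law. The standard reference is \cite{ST}.

Rosi\'nski \cite{Ros95,Ros00} represented stationary S$\alpha$S fields by nonsingular group actions. On $\Z^d$, the action governs the growth of partial maxima \cite{Sam,RoyS}, and dissipative actions lead to cluster Poisson limits for the extremal point processes \cite{RS,Roy}. Sarkar and Roy \cite{SR} took up these questions for free groups, where a fixed proportion of a ball lies on its boundary. They found that the clusters in the limit are randomly thinned \cite[Theorem~4.1]{SR}. Later work treats maxima for other non-amenable groups \cite{AMR} and the structure of max-stable fields on trees \cite{HN}, but we know of no second proof of the point process theorem.

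Our purpose is to give a simpler proof of that theorem, restated below as Theorem~\ref{thm:main}. After computing the Laplace functional of the limit, the argument in \cite{SR} has four steps:
\begin{enumerate}
\item the limit is shown to be Radon, using an exact count of the vertices that a thinning set has on each sphere;
\item an auxiliary Poisson cluster process is shown to converge when the kernel has finite support in the group variable;
\item the restriction on the support is removed by an interchange of limits;
\item the extremal process is compared with the auxiliary one.
\end{enumerate}
For the last two steps the reader is sent to the proof of \cite[Theorem~3.1]{RS}.

One observation replaces steps (1)--(3). Move the centre of a ball of radius $n$ one step away from the root each time $n$ increases by one. Then the ball grows, while the number of possible centres, divided by $(2d-1)^n$, stays the same; here $d$ is the rank of the group. Apart from one negligible term, the Laplace exponent of the auxiliary process is therefore \emph{increasing} in $n$. Monotone convergence finds its limit for every kernel at once (Lemma~\ref{lem:balls}), and the Radon property follows from a trivial bound at finite $n$. For step (4) we compare the two processes in $\cL^1$, one site at a time, using only a second moment (Lemmas~\ref{lem:site} and~\ref{lem:laplace}). Beyond measure theory, the proof uses only the textbook facts stated in Section~\ref{sec:bg}.

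Several ingredients come from earlier work. The auxiliary process, in which each term of the Poisson series is a separate point, is that of Resnick and Samorodnitsky \cite{RS}, and the idea goes back to Davis and Resnick \cite{DR}. Lemma~\ref{lem:site} uses the classical separation of small and large jumps from the small time theory of L\'evy processes; see \cite[Section~1]{FT} for its history. The thinning sets of \cite{SR} are horoballs of the Cayley tree. Horoballs as limits of large balls, and the corresponding invariant measures, are familiar in ergodic theory; see \cite{Bow,Khe,BB}. Our contribution is the monotone form of this limit and the proof that it allows.

Section~\ref{sec:bg} collects the background. Section~\ref{sec:pp} states the point process theorem, and Section~\ref{sec:max} states by-products for partial maxima, including the other principal result of \cite{SR}. The respective proofs are in Sections~\ref{sec:ppproof} and~\ref{sec:maxproof}. Theorem~\ref{thm:main} does not depend on Sections~\ref{sec:max} and~\ref{sec:maxproof}.

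We write $\cM$ for the space of Radon measures on $[-\infty,\infty]\setminus\{0\}$ with the vague topology, and $C_K^+$ for the nonnegative continuous functions with compact support in $[-\infty,\infty]\setminus\{0\}$. Functions on this set are extended by $g(0)=0$, and atoms at $0$ are discarded. The integral of $g$ against a measure $N$ is $N(g)$, and $\Rightarrow$ denotes weak convergence. Results of \cite{SR} are numbered as in the arXiv version.

\section{Background}\label{sec:bg}

We write $\PRM(\Lambda)$ for a Poisson random measure with $\sigma$-finite mean measure $\Lambda$. If its points are $p_i$, then for measurable $h$ with values in $[0,\infty]$,
\begin{equation}\label{eq:poisson}
\E\sum_i h(p_i)=\int h\,d\Lambda,\qquad
\E\, e^{-\sum_i h(p_i)}=\exp\Big\{-\int(1-e^{-h})\,d\Lambda\Big\}.
\end{equation}
A measurable image of a Poisson random measure is Poisson with the image mean measure, and attaching i.i.d.\ marks gives a Poisson random measure with the product mean measure; see \cite[Chapters~2, 3 and~5]{LP}. Random elements of $\cM$ satisfy $N_n\Rightarrow N$ if and only if
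\begin{equation}\label{eq:criterion}
\E\, e^{-N_n(g)}\to\E\, e^{-N(g)}\quad\text{for all }g\in C_K^+;
\end{equation}
see \cite[Theorem~5.2]{Res}.

Let $\nu_\alpha(dx)=\alpha|x|^{-\alpha-1}dx$, so that $\nu_\alpha(|x|>y)=2y^{-\alpha}$. For $c\in\R$ and measurable $h\geq0$ with $h(0)=0$,
\begin{equation}\label{eq:scaling}
\int h(cx)\,\nu_\alpha(dx)=|c|^\alpha\,\nu_\alpha(h).
\end{equation}
Given a $\sigma$-finite measure space $(S,m)$, functions $f_t\in\cL^\alpha(S,m)$, and the points $(j_i,z_i)$ of a $\PRM(\nu_\alpha\otimes m)$, put
\begin{equation}\label{eq:series}
X_t=\sum_i j_if_t(z_i),\qquad t\in G.
\end{equation}
Up to a factor depending only on $\alpha$, this field has the law of the S$\alpha$S integrals $\int f_t\,dM$ with control measure $m$ \cite[Chapter~3]{ST}. As usual, the points are enumerated without reference to the signs of the $j_i$. Given everything except these signs, \eqref{eq:series} is a series with independent symmetric signs, and its coefficients are a.s.\ square summable because $\int\min(1,x^2)\,\nu_\alpha(dx)<\infty$. Thus it converges a.s., and any two such enumerations give a.s.\ the same sum.

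Suppose that $G$ is generated by a finite symmetric set $D$. Let $e$ be the identity, $|t|$ the word length, and
\[
E_n=\{t:|t|\leq n\},\qquad C_n=\{t:|t|=n\}.
\]
In the Cayley graph, $uE_n$ is the ball of radius $n$ about $u$. If $G$ is free of rank $d\geq2$, with $D$ consisting of the free generators and their inverses, this graph is a $2d$-regular tree. We then put
\[
q=2d-1,\qquad \lambda_\ell=2d\,q^{\ell-1}\quad(\ell\in\Z),
\]
and note that
\begin{equation}\label{eq:count}
|C_{n+\ell}|=q^n\lambda_\ell\quad\text{if }n+\ell\geq1,\qquad\qquad q^{-n}|E_n|\to\frac{d}{d-1}.
\end{equation}

\section{Dissipative case: the point process limit}\label{sec:pp}

In this section $G$ is free of rank $d\geq2$. Let $(W,\nu)$ be a $\sigma$-finite measure space, $\zeta$ the counting measure on $G$, and $f\in\cL^\alpha(W\times G,\nu\otimes\zeta)$. With $(j_i,v_i,u_i)$ the points of a $\PRM(\nu_\alpha\otimes\nu\otimes\zeta)$, consider the mixed moving average
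\begin{equation}\label{eq:mma}
X_t=\sum_i j_if(v_i,t^{-1}u_i),\qquad t\in G.
\end{equation}
Write $f'(v,k)=f(v,k^{-1})$. We first recall the objects from \cite{SR} that describe the limit.

\subsection{The $\ell$-subgraphs}
Fix $\ell\in\Z$. For a self-avoiding path $p_0,p_1,\ldots$ in the tree with $|p_n|=|n+\ell|$ for all $n$, the set
\[
\xi=\bigcup_{n\geq0}p_nE_n
\]
is called an \emph{$\ell$-subgraph}. This formula covers the three cases $\ell=0$, $\ell>0$ and $\ell<0$ of \cite[Section~4.1]{SR}. Let $\Gamma_\ell$ be the set of $\ell$-subgraphs, with the $\sigma$-field inherited from $\{0,1\}^G$. Let $\gamma_\ell$ be the probability measure on $\Gamma_\ell$ under which, for every $r$, the trace $\xi\cap E_r$ is uniformly distributed over its possible values. There is at most one such measure, and the proof of Lemma~\ref{lem:balls} exhibits it.

\subsection{The marks}
Attach to the points $(j_i,v_i,u_i)$ i.i.d.\ marks $\big(s_i,(r_{i,\ell})_{\ell\in\Z}\big)$, independent of the points, with law $\mu\otimes\bigotimes_\ell\gamma_\ell$. Here $\mu$ is the probability measure on $\{0,-1,-2,\ldots\}$ given by $\mu(\{\ell\})=\frac{d-1}{d}\lambda_\ell$.

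\subsection{The limit theorem}
For measurable $g\geq0$ and $A\subseteq G$, define
\[
\Phi_g(A)=\iint\Big(1-e^{-\sum_{k\in A}g(xf'(v,k))}\Big)\,\nu_\alpha(dx)\,\nu(dv).
\]

\begin{thm}[{\cite[Theorem~4.1]{SR}}]\label{thm:main}
For the field \eqref{eq:mma}, the point processes
\[
N_n=\sum_{t\in E_n}\delta_{q^{-n/\alpha}X_t}
\]
converge weakly in $\cM$ to
\begin{equation}\label{eq:limit}
N_*=\sum_{i:\,u_i\neq e}\ \sum_{k\in r_{i,|u_i|}}\delta_{j_if'(v_i,k)}
+\sum_{i:\,u_i=e}\ \sum_{k\in r_{i,s_i}}\delta_{(\frac{d}{d-1})^{1/\alpha}j_if'(v_i,k)}.
\end{equation}
The measure $N_*$ is a.s.\ Radon, and for every measurable $g\geq0$,
\begin{equation}\label{eq:lap}
\E\, e^{-N_*(g)}=e^{-L(g)},\qquad\text{where}\quad
L(g)=\sum_{\ell\in\Z}\lambda_\ell\int\Phi_g(\xi)\,\gamma_\ell(d\xi).
\end{equation}
\end{thm}

In \cite{SR} the sums over $k\in\xi$ are written as sums over $G$ with the thinned kernel $f'(v,k)\ind_{\{k\in\xi\}}$. The two forms agree because atoms at $0$ are discarded.

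\section{By-products for partial maxima}\label{sec:max}

Now let $G$ be any infinite finitely generated group. Let $\{\varphi_t\}$ be a nonsingular action of $G$ on $(S,m)$, with the convention $\varphi_{ts}=\varphi_s\circ\varphi_t$, and put
\[
T_th=\frac{d(m\circ\varphi_t)}{dm}\;h\circ\varphi_t .
\]
A stationary field generated by this action has the form \eqref{eq:series} with $|f_t|^\alpha=T_t|f|^\alpha$ for some $f\in\cL^\alpha(S,m)$. The signs of the $f_t$ will play no role. Set
\[
M_n=\max_{t\in E_n}|X_t|,\qquad b_n^\alpha=\int\max_{t\in E_n}|f_t|^\alpha\,dm,\qquad
\beta_n=\frac{b_n^\alpha}{|E_n|}\leq\|f\|_\alpha^\alpha .
\]
Let $Z_\alpha$ have distribution function $e^{-y^{-\alpha}}$, $y>0$. Recall that the \emph{dissipative part} of the action is a countable union of wandering sets, that is, sets whose translates are pairwise disjoint. The \emph{positive part} is the largest invariant set on which $m$ is equivalent to a finite invariant measure. Relations between sets are understood modulo $m$.

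\begin{thm}[{\cite[Theorem~3.1]{SR}}]\label{thm:phase}
\leavevmode
\begin{enumerate}
\item[(i)] There is a unique partition $S=\cA\cup\cB$ into invariant measurable sets such that, for every $f\in\cL^\alpha(S,m)$, we have $\beta_n\to0$ if and only if $f=0$ on $\cA$. It depends only on the measure class of $m$.
\item[(ii)] The dissipative part lies in $\cA$ and the positive part lies in $\cB$.
\item[(iii)] The terms of \eqref{eq:series} with $z_i\in\cA$ and with $z_i\in\cB$ define independent fields $X^\cA$ and $X^\cB$ with sum $X$. The sequence $|E_n|^{-1/\alpha}M_n$ is tight. It tends to $0$ in probability if $X^\cA=0$. Otherwise a subsequence converges weakly to $cZ_\alpha$ for some $c>0$.
\end{enumerate}
\end{thm}

Our proof needs neither the Maharam extension nor the auxiliary field and the estimates from \cite{Sam} that are used in \cite{SR}. On a free group one can also dispense with subsequences, which sharpens the convergence statement in \cite[Theorem~3.2]{SR}.

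\begin{cor}\label{cor:free}
If $G$ is free of rank $d\geq2$, then $\kappa=\lim_n q^{-n}b_n^\alpha$ exists for every action and every $f$, and $q^{-n/\alpha}M_n\Rightarrow(2\kappa)^{1/\alpha}Z_\alpha$.
\end{cor}

\section{Proof of the result stated in Section~\ref{sec:pp}}\label{sec:ppproof}

The first lemma says that a stable variable of small scale is large only because of one large term in its series.

\begin{lemma}\label{lem:site}
Let $g\in C_K^+$, and let $y_i$ be the points of a $\PRM(\varepsilon\nu_\alpha)$. Then
\[
\E\,\Big|g\Big(\sum_iy_i\Big)-\sum_ig(y_i)\Big|=o(\varepsilon)\qquad\text{as }\varepsilon\downarrow0.
\]
\end{lemma}

\begin{proof}
The function $g$ is bounded and vanishes near $0$, so $g(x)\leq c\min(1,x^2)$ for some $c$. It is also uniformly continuous on $\R$, with a bounded modulus of continuity $w$. Take any $\eta>0$ such that $g=0$ on $[-\eta,\eta]$. Let $R$ be the sum of the points in $[-\eta,\eta]$, and $K$ the number of the other points. Then $R$ and $K$ are independent, $K$ is Poisson with mean $2\varepsilon\eta^{-\alpha}$, and by the symmetry of the signs,
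\[
\E R^2=\varepsilon\int_{|x|\leq\eta}x^2\,\nu_\alpha(dx)=\frac{2\alpha}{2-\alpha}\,\varepsilon\,\eta^{2-\alpha}.
\]
We have
\[
\Delta:=\Big|g\Big(\sum_iy_i\Big)-\sum_ig(y_i)\Big|\leq cR^2+K\,w(|R|)+cK(K-1).
\]
Indeed, if $K=0$ then $\Delta=g(R)$. If $K=1$ and $y$ is the large point, then $\Delta=|g(y+R)-g(y)|$. If $K\geq2$, both quantities being compared lie in $[0,cK]$. Taking expectations,
\[
\frac{\E\Delta}{\varepsilon}\leq\frac{2\alpha c}{2-\alpha}\,\eta^{2-\alpha}+2\eta^{-\alpha}\,\E\, w(|R|)+4c\,\varepsilon\,\eta^{-2\alpha}.
\]
As $\varepsilon\downarrow0$ we have $R\to0$ in probability, so the last two terms tend to $0$. Now let $\eta\downarrow0$.
\end{proof}

Summing over the sites requires no information about their dependence.

\begin{lemma}\label{lem:laplace}
Let $X_t$ be given by \eqref{eq:series}, where $\|f_t\|_\alpha$ does not depend on $t$. Suppose that $a_n\to\infty$ and $|E_n|=O(a_n)$. Then for $g\in C_K^+$,
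\[
\E\, e^{-\sum_{t\in E_n}g(a_n^{-1/\alpha}X_t)}
=\exp\Big\{-\frac1{a_n}\iint\Big(1-e^{-\sum_{t\in E_n}g(xf_t(z))}\Big)\nu_\alpha(dx)\,m(dz)\Big\}+o(1).
\]
\end{lemma}

\begin{proof}
Put $y_{i,t}=a_n^{-1/\alpha}j_if_t(z_i)$. By \eqref{eq:scaling}, for each $t$ the nonzero $y_{i,t}$ form a $\PRM(\varepsilon\nu_\alpha)$ with the same $\varepsilon=\|f_e\|_\alpha^\alpha/a_n$. Lemma~\ref{lem:site} gives
\[
\E\,\Big|\sum_{t\in E_n}g(a_n^{-1/\alpha}X_t)-\sum_i\sum_{t\in E_n}g(y_{i,t})\Big|\leq|E_n|\,o(1/a_n)\to0.
\]
Since $e^{-x}$ is $1$-Lipschitz on $[0,\infty)$, we may replace the first sum by the double sum at a cost of $o(1)$. Now apply \eqref{eq:poisson} and \eqref{eq:scaling}.
\end{proof}

The next lemma contains all the geometry. Here $G$ is free of rank $d\geq2$.

\begin{lemma}\label{lem:balls}
Let $\Phi$ be a measurable function from subsets of $G$ to $[0,\infty)$ such that $\Phi(A_n)\uparrow\Phi(A)$ whenever $A_n\uparrow A$. Then, in $[0,\infty]$,
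\[
\lim_{n\to\infty}q^{-n}\sum_{u\in G}\Phi(uE_n)=\sum_{\ell\in\Z}\lambda_\ell\int\Phi\,d\gamma_\ell .
\]
\end{lemma}

\begin{proof}
A \emph{ray} is a self-avoiding path $\omega=(\omega_0,\omega_1,\ldots)$ with $\omega_0=e$. Let $\rho$ be the law of the ray traced by the non-backtracking random walk, so that $\omega_k$ is uniform on $C_k$. Consecutive vertices of a ray are adjacent. Hence the balls $\omega_{n+\ell}E_n$, $n\geq\max(0,-\ell)$, increase with $n$. Call their union $H_\ell(\omega)$.

We first check that $H_\ell(\omega)$ has law $\gamma_\ell$. A path defining an $\ell$-subgraph satisfies $p_n=\omega_{n+\ell}$, $n\geq\max(0,-\ell)$, for some ray $\omega$. Every ray arises in this way: if $\ell<0$, let the path reach $e$ through a neighbour other than $\omega_1$. Since the balls $p_nE_n$ increase, $\Gamma_\ell$ is exactly the range of $H_\ell$. The automorphisms of the tree that fix $e$ preserve $\rho$ and each $E_r$, commute with $H_\ell$, and act transitively on rays. So all possible values of $H_\ell(\omega)\cap E_r$ are equally likely, as required.

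The term $u=e$ in the lemma is at most $q^{-n}\Phi(G)$, which tends to $0$. Group the other terms according to $\ell=|u|-n$. By \eqref{eq:count},
\[
q^{-n}\sum_{u\neq e}\Phi(uE_n)=\sum_{\ell>-n}\lambda_\ell\int\Phi(\omega_{n+\ell}E_n)\,\rho(d\omega).
\]
As $n\to\infty$, the range of summation increases to $\Z$ and each integrand increases to $\Phi(H_\ell(\omega))$. Monotone convergence completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We obtain \eqref{eq:lap} by applying \eqref{eq:poisson} to the marked points in \eqref{eq:limit}. For $\ell\geq1$, the points with $|u_i|=\ell$ contribute $|C_\ell|\int\Phi_g\,d\gamma_\ell$ to $-\log\E\, e^{-N_*(g)}$. For $\ell\leq0$, the points with $u_i=e$ and $s_i=\ell$ contribute $\frac{d}{d-1}\mu(\{\ell\})\int\Phi_g\,d\gamma_\ell$, by \eqref{eq:scaling}. In both cases the coefficient is $\lambda_\ell$.

Now let $g\in C_K^+$. From $1-e^{-x}\leq x$ and \eqref{eq:scaling},
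\begin{equation}\label{eq:bound}
\Phi_g(A)\leq\nu_\alpha(g)\sum_{k\in A}\int|f'(v,k)|^\alpha\,\nu(dv)<\infty.
\end{equation}
The function $\Phi_g$ is measurable by Tonelli's theorem, and $\Phi_g(A_n)\uparrow\Phi_g(A)$ when $A_n\uparrow A$. Lemma~\ref{lem:balls} therefore gives
\[
L_n(g):=q^{-n}\sum_{u\in G}\Phi_g(u^{-1}E_n)\to L(g).
\]
Apply Lemma~\ref{lem:laplace} with $S=W\times G$, $a_n=q^n$ and $f_t(v,u)=f(v,t^{-1}u)=f'(v,u^{-1}t)$. It yields
\begin{equation}\label{eq:done}
\E\, e^{-N_n(g)}=e^{-L_n(g)}+o(1)\to e^{-L(g)}=\E\, e^{-N_*(g)}.
\end{equation}

Each $k\in G$ lies in $u^{-1}E_n$ for exactly $|E_n|$ values of $u$. So \eqref{eq:bound} gives $L_n(g)\leq q^{-n}|E_n|\,\|f\|_\alpha^\alpha\,\nu_\alpha(g)$, and in the limit $L(g)\leq\frac{d}{d-1}\|f\|_\alpha^\alpha\,\nu_\alpha(g)$. Applying this to $\theta g$, we get
\[
\Prob\big(N_*(g)<\infty\big)=\lim_{\theta\downarrow0}e^{-L(\theta g)}=1.
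\]
Taking $g=1$ on $\{|x|\geq1/r\}$ for $r=1,2,\ldots$ shows that $N_*$ is a.s.\ Radon. Finally, \eqref{eq:done} and \eqref{eq:criterion} give $N_n\Rightarrow N_*$.
\end{proof}

\section{Proofs of the results stated in Section~\ref{sec:max}}\label{sec:maxproof}

\begin{proof}[Proof of Theorem~\ref{thm:phase}]
(i) The operators $T_t$ preserve integrals, commute with maxima, and satisfy $T_tT_s=T_{ts}$. For nonnegative $h\in\cL^1(S,m)$ put, as in \cite{SR},
\[
\psi(h)=\limsup_{n\to\infty}\frac1{|E_n|}\int\max_{t\in E_n}T_th\,dm,
\]
so that $\psi(|f|^\alpha)=\limsup_n\beta_n$. The functional $\psi$ is monotone, positively homogeneous and subadditive, and $\psi(h)\leq\|h\|_1$. Hence it vanishes on the sum of an $\cL^1$-convergent series if it vanishes on each term. The sets $\{h>0\}$ with $\psi(h)=0$ are therefore closed under countable unions. Maximizing a finite measure equivalent to $m$, we find a largest such set, $\cB=\{h_0>0\}$. Put $\cA=S\setminus\cB$. If $h=0$ on $\cA$, then
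\[
\psi(h)\leq k\psi(h_0)+\|(h-kh_0)^+\|_1\to0\qquad\text{as }k\to\infty.
\]
Thus $\psi(h)=0$ if and only if $h=0$ on $\cA$, and this property determines $\cA$.

For $s\in D$ we have $E_ns\subseteq E_{n+1}$ and $|E_{n+1}|\leq|E_1||E_n|$, so $\psi(T_sh_0)\leq|E_1|\psi(h_0)=0$. This means that $\varphi_s^{-1}\cB\subseteq\cB$. As $D$ is symmetric and generates $G$, the set $\cB$ is invariant. If $m$ is replaced by an equivalent measure $m'$, multiplication by $dm/dm'$ intertwines the two families of operators and preserves supports and $\psi$. So $\cB$ does not change.

(ii) If $h$ is supported on a wandering set, the functions $T_th$ have disjoint supports and $\psi(h)=\|h\|_1$. Hence every wandering set lies in $\cA$. The positive part is $\{h>0\}$ for an integrable $h$ fixed by all $T_t$, and then $\psi(h)=\lim_n\|h\|_1/|E_n|=0$.

(iii) The two fields are independent because they use the Poisson points in disjoint sets. Since $\cA$ is invariant, $X^\cA=0$ if and only if $f=0$ on $\cA$. Put $Y_n=|E_n|^{-1/\alpha}M_n$. By (i) and the boundedness of $\beta_n$, all remaining claims follow from
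\begin{equation}\label{eq:max}
\Prob(Y_n\leq y)=\exp\{-2\beta_ny^{-\alpha}\}+o(1),\qquad y>0.
\end{equation}

To prove \eqref{eq:max}, take $0<y<y'$ and $0<\theta<1$. Choose $g\in C_K^+$ with $g=0$ on $[-y,y]$ and $1-e^{-g}\geq\theta$ outside $[-y',y']$. For every finite family of real numbers $x_t$,
\[
\theta\,\ind_{\{\max_t|x_t|>y'\}}\leq1-e^{-\sum_tg(x_t)}\leq\ind_{\{\max_t|x_t|>y\}}.
\]
Use these bounds on both sides of Lemma~\ref{lem:laplace}, with $a_n=|E_n|$. The set where $\max_{t\in E_n}|xf_t(z)|>y$ has $\nu_\alpha\otimes m$-measure $2b_n^\alpha y^{-\alpha}$, so
\[
\Prob(Y_n>y)\geq1-e^{-2\theta\beta_n(y')^{-\alpha}}-o(1),\qquad
\theta\,\Prob(Y_n>y')\leq1-e^{-2\beta_ny^{-\alpha}}+o(1).
\]
Let $\theta\uparrow1$, with $y'\downarrow y$ in the first inequality and $y\uparrow y'$ in the second. Since $\beta_n$ is bounded, \eqref{eq:max} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
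For $n\geq1$, the $q+1$ balls $sE_n$, $s\in D$, cover $E_{n+1}$, and each contains $E_{n-1}$. Hence
\[
\max_{t\in E_{n+1}}|f_t|^\alpha+q\max_{t\in E_{n-1}}|f_t|^\alpha\leq\sum_{s\in D}\max_{t\in sE_n}|f_t|^\alpha=\sum_{s\in D}T_s\max_{t\in E_n}|f_t|^\alpha .
\]
Integration gives $b_{n+1}^\alpha+qb_{n-1}^\alpha\leq(q+1)b_n^\alpha$. So the nonnegative sequence $q^{-n}(b_n^\alpha-b_{n-1}^\alpha)$ decreases to a limit $\delta$. Summing the increments, we get $q^{-n}b_n^\alpha\to q\delta/(q-1)$. Now apply \eqref{eq:max} and \eqref{eq:count}.
\end{proof}

\end{document}
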